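# Global asymptotics of the discrete Chebyshev and Hahn polynomials, uniformly in the number of nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wong found global asymptotics of the discrete Chebyshev polynomials $t_n(x,N)$, with error $O(1/n)$, when $n/N$ is a constant in $(0,1)$. We remove the hypothesis on $n/N$. We prove expansions to all orders as $n\to\infty$, uniformly in $N>n$ and $x\in\mathbb C$, and compute the first correction. The results hold for all Hahn polynomials with fixed parameters. The expansions extend to Hahn weights multiplied by any positive analytic function.

## 1. Introduction

Fix $\alpha,\beta>-1$. The Hahn weight on the nodes $0,1,\dots,N-1$ is

$$\rho=\rho_0\rho_1,\qquad \rho_0(x)=\frac{\Gamma(x+\alpha+1)}{\Gamma(x+1)},\qquad \rho_1(x)=\frac{\Gamma(N-x+\beta)}{\Gamma(N-x)}.$$

Let $p_n$, $n<N$, be the orthonormal polynomials, chosen positive near $-\infty$. For $\alpha=\beta=0$ we have $\rho=1$ and

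$$t_n(x,N)=(-1)^n\Big(\frac{(N+n)!}{(2n+1)(N-n-1)!}\Big)^{1/2}p_n(x).$$

The best previous results known to me are the following.

- Lin and Wong [6] gave two Airy-type formulas for $t_n$ that cover $\mathbb C$, with error $O(1/n)$, for constant $n/N\in(0,1)$. In [7] they treated fixed $\alpha,\beta$ under the same hypothesis.
- Pan and Wong [10] gave complete expansions of $t_n$ for real $x$, using Kummer's function, when $n/N$ has a limit in $(0,1)$.
- In [11], again for real $x$ and $\alpha=\beta=0$, they treated $n/N\to0$ in nine cases, according to the sizes of $x$ and $xN/n^2$. For $n/N\to1$ they indicate that the fixed-ratio expansions carry over.
- Sharapudinov [12] treated $n=O(\sqrt N)$. For $n\asymp\sqrt N$, Borodin and Olshanski [2] found the limit of the Hahn ensemble at an endpoint.
- Baik, Kriecherbauer, McLaughlin and Miller [1] treated general varying weights, with $n/N$ tending to a constant in $(0,1)$.

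Three things are new here.

1. The estimates are uniform in all $N>n$ and all complex $x$. They pass without loss through the transition $N\asymp n^2$, and they hold when $N-n$ is bounded.
2. The expansions hold to all orders in the complex plane. The explicit first correction gives error $O(n^{-2})$.
3. The same uniformity holds for weights $\rho h$ with $h$ analytic, where no hypergeometric formula is available.

The proof uses the residue formulation of discrete orthogonality [1] and Liouville–Green theory as in Olver [9]. Kummer's function as an approximant comes from [10], and the gamma-function endpoint factors from [6]. The Szegő function is used as in [5], and the gluing is a $\bar\partial$ argument in the spirit of [8]. Uniformity comes from a classical maximum-principle device (Lemma 3). It lets us estimate the special functions only off the real axis, with errors that may grow like any power of $1/|\operatorname{Im}z|$.

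## 2. Results

Put

$$L=N+\tfrac{\alpha+\beta}2,\qquad \nu=n+\tfrac{\alpha+\beta+1}2,\qquad c=\nu/L,\qquad m=N-1-n,$$

so that $L(1-c)=m+\frac12$. Introduce the variables

$$u=Lz=x+\tfrac{\alpha+1}2,\qquad v=L-u,\qquad t=1-2z,\qquad z=X+iy.$$

The nodes lie in $0<z<1$. Let $a=\frac12(1-\sqrt{1-c^2})$ and $b=1-a$. Define

- $r=\sqrt{4z(1-z)-c^2}$ on $\mathbb C\setminus((-\infty,a]\cup[b,\infty))$, with $\operatorname{Re}r>0$;
- $R=\sqrt{c^2-4z(1-z)}$ on $\mathbb C\setminus[a,b]$, with $R\sim t$ at infinity.

In the upper half-plane $\mathbb C_+$ we have $R=-ir$. The phases are

$$\Xi(z)=2\int_a^z\arctan\frac{r(s)}c\,ds,\qquad \Theta=\pi z-\Xi=\frac{\pi c}2-t\arctan\frac cr-c\arctan\frac tr+\arctan\frac{ct}r .$$

Set

$$\gamma_\alpha(s)=\frac{\Gamma(s+\frac{1+\alpha}2)}{\sqrt{2\pi}\,s^{s+\alpha/2}e^{-s}},\qquad \varepsilon=\tfrac12\log\gamma_0(m+\tfrac12)=O\Big(\frac1{m+1}\Big).$$

In $\mathbb C_+$, with principal powers, let

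$$\Pi=e^{\varepsilon}R^{-1/2}(-u)^{-\alpha/2}v^{-\beta/2}e^{-iL\Theta},\qquad E=e^{\varepsilon}(e/u)^ue^{iL\Xi}.$$

We shall see that $\Pi$ continues analytically to $\mathbb C\setminus[0,1]$, and $E$ to $X<a$.

For $a<z<b$ define $\sigma(z)\in(-1,1)$ by

$$\lambda\int_\sigma^1\sqrt{1-s^2}\,ds=L\,\Xi(z),\tag{1}$$

using one of the following two sets of data.

**Kummer data.** Take $\lambda=4u$, $\mu=\alpha$, $\eta=\lambda\sigma^2$, $J^2=\eta(4u-\eta)/r^2$, $\mathcal D=2\eta\partial_\eta+\frac12$, and

$$f=\Big(\frac{2\pi}{\rho_1}\Big)^{1/2}\eta^{\alpha/2}e^{-\eta/2}\,\frac{{}_1F_1(-x;\alpha+1;\eta)}{\Gamma(\alpha+1)}.$$

**Weber data.** Take $\lambda=2m+1$, $\mu=\frac12$, $\zeta=\sqrt{2\lambda}\,\sigma$, $J^2=(2\lambda-\zeta^2)/r^2$, $\mathcal D=2\partial_\zeta$, and

$$f=\Big(\frac{\sqrt{2\pi}}{m!\,\rho}\Big)^{1/2}\big(e^{-i\pi x}C_++e^{i\pi x}C_-\big),\qquad C_\pm=\frac{m!\,(\pm i)^m}{\sqrt{2\pi}}D_{-m-1}(\pm i\zeta).$$

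Here $D_k$ is the parabolic cylinder function, and $C_++C_-=D_m(\zeta)$ [3, §12.2].

The operator $\mathcal D$ acts at fixed $x$. By Lemma 5, $\eta$, $\zeta$ and $J$ continue analytically to the regions used below. Powers of $\eta,J,\rho,\rho_1$ are taken positive on the real axis. On bounded parts of those regions, $|\eta|\asymp n^2/N$ and $|J|\asymp n$ for the Kummer data, and $|J|\asymp\sqrt N$ for the Weber data.

The first correction involves

$$G=\frac{5c^2t}{24r^4}+\frac{t}{24(1-c^2)r^2}+\frac{3\alpha^2-1}{24z}-\frac{3\beta^2-1}{24(1-z)},$$

$$H=\frac{\nu}{2\lambda r}\left[\Big(\mu^2-\frac14\Big)\frac{\sqrt{1-\sigma^2}}{\sigma}+\frac{\sigma(6-\sigma^2)}{12(1-\sigma^2)^{3/2}}\right].$$

The difference $G-H$ is understood by analytic continuation from $(a,b)$.

Consider all pairs $n_0\le n<N$ with $c$ in a given interval. A function $\varphi(z)$ depending on $(n,N)$ has a **uniform expansion** on a set if, on that set,

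$$\Big|\varphi(z)-\sum_{k<K}\varphi_k(z;c)\nu^{-k}\Big|\le C_K\nu^{-K}\qquad\text{for every }K\ge0.\tag{2}$$

The $\varphi_k$ must be continuous in $c$ and otherwise independent of $n,N$. The constants $C_K$ must be independent of $n,N,z$.

**Theorem 1.** Fix $0<\delta<\frac14$. There is $n_0=n_0(\alpha,\beta,\delta)$ such that the following statements hold for all $n_0\le n<N$, with constants independent of $n,N,z$. In (a)–(c),

$$\sqrt{\pi L}\;p_n(x)=A(z)\,J^{1/2}f+B(z)\,J^{-1/2}\mathcal Df\tag{3}$$

with holomorphic $A$ and $B$.

**(a)** Use the Weber data, with $\delta\le X\le1-\delta$ and $0<c<1$. Then $A$ and $(z-2)B$ have uniform expansions, and

$$A=1+O(n^{-2}),\qquad B=\frac{G-H}{\nu}+O\Big(\frac{n^{-2}}{1+|z|}\Big).\tag{4}$$

**(b)** The same conclusions hold for the Kummer data, with $X\le b-\delta$ and $0<c\le1-\delta$.

**(c)** For the Kummer data, with $X\le\frac12-\delta$ and $0<c<1$,

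$$A=\cosh\frac{\varepsilon R}t+O(n^{-1}),\qquad B=\frac1R\sinh\frac{\varepsilon R}t+O\Big(\frac{n^{-1}}{1+|z|}\Big).$$

**(d)** For $\operatorname{dist}(z,[0,1])\ge\delta$ and $0<c<1$, the ratio $\sqrt{\pi L}\,p_n/\Pi$ has a uniform expansion with leading term $1$.

**(e)** There is an absolute constant $\delta_0>0$ such that, for $|z|\le\delta_0$ and $\frac12\le c<1$,

$$p_n(x)=\Big(\frac2{L\rho_1R}\Big)^{1/2}\left[A_+\frac{E}{\Gamma(-x)}+A_-\frac{\cos\pi x}{E\,\Gamma(x+\alpha+1)}\right],$$

where $A_\pm$ have uniform expansions with leading term $1$.

The symmetry $p_n^{(\alpha,\beta)}(x)=(-1)^np_n^{(\beta,\alpha)}(N-1-x)$ corresponds to $z\mapsto1-z$ and gives mirror statements. Thus (a), (c) and the mirror of (c) cover $\mathbb C$ for every $N>n$.

The complete expansions also cover every case. For $c\le1-\delta$, which includes the setting of [6, 7, 10], part (b) and its mirror suffice. For $c\ge\frac12$, use (a), (d), (e) and the mirror of (e), with $\delta<\delta_0/2$.

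Now let $h$ be holomorphic and zero-free near a rectangle $\mathcal Q=[-\kappa,1+\kappa]+i[-\kappa,\kappa]$, $\kappa>0$, and positive on $\mathcal Q\cap\mathbb R$. Inside $\mathcal Q$ put

$$\omega(z)=\frac1{4\pi i}\oint_{\partial\mathcal Q}\frac{\log h(s)}{R(s)(s-z)}\,ds,\qquad \Lambda=e^{R\omega}h^{-1/2}.$$

The function $\omega$ is locally bounded, uniformly in $c$. Shrinking the contour past $z$ shows that $\Lambda$ extends holomorphically to $\widehat{\mathbb C}\setminus[a,b]$. The extension is zero-free, and positive at real points and at infinity.

**Theorem 2.** Let $p_n$ be orthonormal for the weight $\rho(x)h(z)$. Then (d) holds with $\Pi\Lambda$ in place of $\Pi$. On compact subsets of the interior of $\mathcal Q$, the other statements hold for $h^{1/2}p_n$, with these changes:

- In (a) and (b), formula (4) is replaced by $A=\cosh R\omega+O(1/n)$ and $B=R^{-1}\sinh R\omega+O(1/n)$.
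- In (c), $\varepsilon/t$ is replaced by $\omega+\varepsilon/t$.
- In (e), the leading terms of $A_\pm$ are $e^{\pm R\omega}$.

The constants and $n_0$ may also depend on $h$ and on the compact set.

## 3. Crossing the real axis

Put $Y=|y|/(1+|z|)$. Call an expansion **tame** if (2) holds off the real axis with right side $C_K\nu^{-K}Y^{-M_K}$ for some $M_K$. We then write $\varphi\simeq\varphi_0$. If all coefficients vanish, we call $\varphi$ **negligible**.

Every $c_*$ in the given interval is a limit of values $\nu/L$ in that interval with $\nu\to\infty$. By induction and continuity in $c$, the coefficients are therefore unique. Subtracting consecutive remainders shows that each is $O(Y^{-M})$ for some $M$. Tame expansions can be added and multiplied.

We use the following criterion. Suppose $d\ge\nu Y^2/4$, and the remainder after $K$ terms is

$$O(d^{-K})\ \text{ if }d\ge1,\qquad O(d^{-M})\ \text{ if }d<1,\tag{5}$$

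for some $M=M(K)$. Then the expansion is tame, since we may take $M\ge K$.

For example, Stirling's series

$$\gamma_\alpha(s)=1+\frac{\alpha^2-1/3}{8s}+\cdots\tag{6}$$

and its reciprocal satisfy (5) with $d=|\operatorname{Im}s|$. For large $s$ with $\operatorname{Re}s\ge0$ this is standard. For large $s$ with $\operatorname{Re}s<0$, use

$$\gamma_\alpha(s)\gamma_{-\alpha}(-s)=\big(1+e^{\pm2\pi i(s+\alpha/2)}\big)^{-1},\qquad \pm\operatorname{Im}s>0.$$

For bounded $s$, all zeros and singularities are real and of power type. Hence $\gamma_\alpha(u)^{\pm1}\simeq1$ and $\gamma_\alpha(-u)^{\pm1}\simeq1$.

Since $\rho_1=v^\beta\gamma_\beta(v)/\gamma_{-\beta}(v)$, we also have $(\rho_1v^{-\beta})^{\pm1/2}\simeq1$ for $X<1-\delta$, with no $\nu^{-1}$ term. The same holds for $\rho_0u^{-\alpha}$ when $X>\delta$. In $\mathbb C_+$, the functions $(1-e^{2\pi ix})^{\pm1}-1$ are negligible. Finally, $e^{\pm\varepsilon}\simeq1$ if $c\le1-\delta$.

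**Lemma 3.** Let $U$ be a fixed open set, or a half-plane depending continuously on $c$. Let $\varphi$ be holomorphic in $U$. For $0<\delta\le1$ put

$$U^\delta=\Big\{z\in U:\ Y+\frac{\operatorname{dist}(z,\partial U)}{1+|z|}\ge\delta\Big\}.$$

(i) If $|\varphi|\le C'Y^{-M}$ on $U\setminus\mathbb R$, then $|\varphi|\le C(M,\delta)\,C'$ on $U^\delta$.

(ii) If $\varphi$ has a tame expansion, then its coefficients extend holomorphically to $U$, and the expansion is uniform on $U^\delta$.

*Proof.* (i) We may assume that $M$ is a positive integer and $Y(z)<\delta/10$. The closed disc with centre $X$ and radius $\varrho=\delta(1+|z|)/2$ lies in $U$, and $|z-X|<\varrho/2$. On its boundary,

$$|(s-X)^2-\varrho^2|=2\varrho|\operatorname{Im}s|,\qquad Y(s)\ge\frac{\delta|\operatorname{Im}s|}{4\varrho}.$$

Apply the maximum principle to $\varphi(s)((s-X)^2-\varrho^2)^M$, and use $|(z-X)^2-\varrho^2|\ge3\varrho^2/4$.

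(ii) Suppose that $\varphi_0,\dots,\varphi_{K-1}$ are holomorphic in $U$ for every $c$. By (i), the function $\nu^K(\varphi-\sum_{k<K}\varphi_k\nu^{-k})$ is uniformly bounded on each $U^\delta$. As $\nu\to\infty$ and $c\to c_*$, it converges off the axis to $\varphi_K(\cdot\,;c_*)$. By Vitali's theorem this limit extends holomorphically to $U$. Induct on $K$. ∎

Every compact subset of $U$ lies in some $U^\delta$. If $U$ is a vertical strip or half-plane, so does the set obtained by moving its boundary inward by a fixed amount.

## 4. The phase and the changes of variable

The function $\Xi$ extends continuously from $\mathbb C_+$ to $\mathbb R$. The closed form of $\Theta$ gives $\Xi(b)=\pi(1-c)$. Taking boundary values of $\Xi'=2\arctan(r/c)$ and integrating gives the following table.

| | $X\le0$ | $0\le X<a$ | $a\le X\le b$ | $b<X\le1$ | $X\ge1$ |
|---|---|---|---|---|---|
| $\operatorname{Re}\Xi$ | $\pi X$ | $0$ | increasing | $\pi(1-c)$ | $\pi(X-c)$ |
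| $\operatorname{Im}\Xi$ | $<0$ | $<0$ | $0$ | $<0$ | $<0$ |

Also $\Theta'=2\arctan(c/r)=ic/z+O(z^{-2})$, so $-i\Theta=c\log z+O(1)$ at infinity in $\mathbb C_+$.

By the table, $E>0$ on $(-\infty,a)$, $\Pi>0$ on $(-\infty,0)$, and $(-1)^n\Pi>0$ on $(1,\infty)$. Schwarz reflection gives the announced continuations, and they are zero-free. Since $|\Pi|\asymp|z|^n$ at infinity, $\Pi/(-z)^n$ has a positive limit there.

Let $*$ denote the exchange of $\alpha$ and $\beta$. Comparing values on $(1,\infty)$ and using $\Theta(1-z)=\pi c-\Theta(z)$ gives

$$\Pi(z)=(-1)^n\Pi^*(1-z).\tag{7}$$

**Lemma 4.** Let $z\in\mathbb C_+$, and let $\Sigma=\{s:0\le\operatorname{Re}s\le\pi(1-c),\ \operatorname{Im}s\le0\}$.

(i) $0<\operatorname{Re}\Theta<\pi c$ and $\operatorname{Im}\Theta\ge cY^2/2$.

(ii) If $X\le a$, then $\operatorname{Re}\Xi<0$. If $X\ge b$, then $\operatorname{Re}\Xi>\pi(1-c)$. If $a\le X\le b$, then $\operatorname{Im}\Xi\ge cY^2/2$.

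(iii) $\operatorname{dist}(\Xi,\Sigma)\ge y|\Xi'|/4\ge cY^2/4$.

*Proof.* We have $0<\operatorname{Re}\Xi'<\pi$, and $\operatorname{Im}\Xi'$ has the sign of $\operatorname{Im}r^2=4y(1-2X)$. Moreover $e^{i\Xi'}=(c+ir)/(c-ir)$, and

$$\operatorname{Re}r=\operatorname{Re}\sqrt{1-c^2-t^2}\ge|\operatorname{Im}t|=2y.$$

Therefore

$$\min(\operatorname{Re}\Xi',\operatorname{Re}\Theta')\ge\sin\operatorname{Re}\Xi'=\frac{c\operatorname{Re}r}{2|z(1-z)|}\ge\frac{cy}{(1+|z|)^2}.$$

Integrating vertically from the real axis gives (ii) and the bound on $\operatorname{Im}\Theta$. The function $\operatorname{Re}\Theta$ is bounded, harmonic and nonconstant, with boundary values in $[0,\pi c]$. This completes (i).

Since $\operatorname{Re}\Xi'>0$ on the convex set $\mathbb C_+$, the map $\Xi$ is injective there. By (ii) it omits $\Sigma$. Koebe's one-quarter theorem, applied in the disc of radius $y$ about $z$, gives (iii). ∎

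In particular, $e^{2iL\Theta}$ is negligible in $\mathbb C_+$.

Let $\mathcal S=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ and $T(\sigma)=\int_0^\sigma\sqrt{1-s^2}\,ds$. Equation (1) reads

$$\xi:=\lambda T(\sigma)=\frac{\pi\lambda}4-L\Xi.$$

**Lemma 5.** Let $U=\{X<b\}$ for the Kummer data, and $U=\{0<X<1\}$ for the Weber data. Then $\sigma$ continues analytically to $U\cap\mathbb C_+$, with values in $\mathcal S$, and the following hold.

(i) For $z\in U\cap\mathbb C_+$ there is a path in $\mathcal S$ that starts at $\sigma(z)$ and tends to infinity in $\mathbb C_-$. Along it, with $\lambda$ fixed, $\xi$ describes a horizontal ray at distance at least $\nu Y^2/4$ from $\{0,\pm\pi\lambda/4\}$. For the Kummer data the ray points to the right.

(ii) The functions $J$ and $\eta$ (respectively $\zeta$) extend holomorphically to $U$ and are real on $U\cap\mathbb R$. Both $J$ and $\eta$ are zero-free, and positive on $U\cap\mathbb R$.

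(iii) On bounded sets at a fixed distance from $\partial U$, uniformly in $c$, we have $|\eta|\asymp\nu^2/L$ and $|J|\asymp\nu$ for the Kummer data, and $|J|\asymp\sqrt L$ for the Weber data.

*Proof.* By the Schwarz–Christoffel formula, $T$ maps $\mathbb C_-$ conformally onto

$$\mathcal T=\mathbb C\setminus\{|\operatorname{Re}T|\le\pi/4,\ \operatorname{Im}T\ge0\},$$

and it is a homeomorphism of the closures. Reflecting across $(0,\pi/4)$ gives a second inverse branch on

$$\mathcal T'=\mathbb C_-\cup\{0<\operatorname{Re}T<\pi/4\}.$$

Both branches take values in $\mathcal S$, and they agree on $\mathcal T\cap\mathcal T'=\mathbb C_-$.

*Continuation and (i), Weber data.* Here $T=\pi/4-\Xi/(2(1-c))$, which lies in $\mathcal T$ exactly when $\Xi\notin\Sigma$. Move $\Xi$ horizontally, to the left if $X\le b$ and to the right otherwise. By Lemma 4, its distance from $\Sigma$ stays at least $cY^2/4$. The three excluded values of $\xi$ correspond to points of $\Sigma$.

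*Continuation and (i), Kummer data.* Here $\xi=L\Theta$. Take the ray $L(\Theta+\tau)$, $\tau\ge0$. Its distances from $0$ and $-\pi u$ are at least $L\operatorname{Im}\Theta$. Its distance from $\pi u$ is $\inf_\tau L|\Xi-\tau|$, which is at least $\nu Y^2/4$ by Lemma 4.

Write $4T=(\Theta+\tau)/z=k_1+ik_2$, so that

$$\operatorname{Re}\Theta+\tau=k_1X-k_2y,\qquad \operatorname{Im}\Theta=k_1y+k_2X.$$

Let $X\le a$, and suppose that $|k_1|\le\pi$ and $k_2\ge0$. If $X<0$, the second equation forces $k_1>0$, and then the first contradicts $\operatorname{Re}\Theta>0$. If $0\le X\le a$, the first equation contradicts $\operatorname{Re}\Xi<0$. So $T\in\mathcal T$.

Let $a\le X<b$. Then $k_1>0$, because $\Theta+\tau$ and $z$ lie in the first quadrant. If $k_2\ge0$, then $k_1y\le\operatorname{Im}\Theta<\pi y$. So $T\in\mathcal T'$.

The two inverse branches agree near the line $X=a$. They define $\sigma(z)$ and the path. The path ends in $\mathbb C_-$ because $\operatorname{Im}(1/z)<0$.

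*(ii).* For the Kummer data, the boundary values of $\sigma$ lie in $-i(0,\infty)$ for $X<0$, in $(1,\infty)$ for $0<X<a$, and in $(0,1)$ for $a<X<b$. As $z\to0$ we have $\sigma\to\infty$ and $T\sim i\sigma^2/2$, so $\eta\to2L\operatorname{Im}\Theta(0)>0$.

Thus $\eta$ has continuous positive boundary values. So does $J^2$, except possibly at $a$. Near $a$ we have $|1-\sigma|^{3/2}\asymp|\Xi|\asymp|z-a|^{3/2}$, so $|J^2|$ is bounded above and below there. Schwarz reflection and the removable singularity theorem give (ii).

For the Weber data, $\sigma$ has real boundary values. They exceed $1$ on $(0,a)$, lie in $(-1,1)$ on $(a,b)$, and are below $-1$ on $(b,1)$. The same argument applies, at both $a$ and $b$.

*(iii).* Call a function *moderate* if it and its reciprocal are $O(Y^{-M})$ on bounded parts of $\mathbb C_+$, uniformly in $c$. We have $|\Xi'|\ge C^{-1}\min(1,y)$. So by Lemma 4, the functions $z$, $r$, $\Xi$, $\pi(1-c)-\Xi$ and $\Theta+\pi z$ are moderate. So is $\Theta/c$, by Lemma 4(i), Harnack's inequality, and $\operatorname{Im}\Theta(\frac12+i)\le2\arcsin c$. On $\mathcal S$,

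$$|T|\asymp|\sigma|(1+|\sigma|),\qquad |T^2-\pi^2/16|\asymp|1-\sigma^2|^{3/2}(1+|\sigma|).$$

For the Kummer data it follows that $\sigma/c$ and $1-\sigma^2$ are moderate. Hence so are $\eta L/\nu^2$ and $J^2/\nu^2$.

For the Weber data, $(1-c)^2|T^2-\pi^2/16|$ is moderate. Treating $|\sigma|\le2$ and $|\sigma|>2$ separately shows that $J^2/L=4(1-c)(1-\sigma^2)/r^2$ is moderate.

Now apply Lemma 3(i) to $\eta L/\nu^2$, $J^2/\nu^2$, $J^2/L$ and their reciprocals. ∎

## 5. A Liouville–Green estimate

Both sets of data lead to the equation

$$w''=\Big(\lambda^2(\sigma^2-1)+\frac{\mu^2-1/4}{\sigma^2}\Big)w.\tag{8}$$

With $W=(1-\sigma^2)^{1/4}w$ it becomes $W_{\xi\xi}+W=QW$, where $Q=q/\lambda^2$ and

$$q=\frac{\mu^2-1/4}{\sigma^2(1-\sigma^2)}-\frac{2+3\sigma^2}{4(1-\sigma^2)^3}.$$

Define holomorphic functions $e_k^\pm$ on $\mathcal S$, independent of $\lambda$, by $e_0^\pm=1$ and

$$\pm2i\,\partial_Te^\pm_{k+1}=q\,e_k^\pm-\partial_T^2e_k^\pm,\qquad e^\pm_{k+1}\to0\ \text{ as }\sigma\to\infty\text{ in }\mathbb C_-.$$

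Near that infinity, they are power series in $\sigma^{-2}$.

**Lemma 6.** Along the path of Lemma 5, equation (8) has solutions $w_\pm\sim(1-\sigma^2)^{-1/4}e^{\pm i\xi}$ at infinity. At the initial point $\sigma(z)$,

$$(1-\sigma^2)^{1/4}e^{\mp i\xi}w_\pm\simeq1,\qquad \frac{e^{\mp i\xi}\,w_\pm'}{\pm i\lambda(1-\sigma^2)^{1/4}}\simeq1,$$

for $0<c<1$. The first of these expansions is $\sum_k e_k^\pm(\sigma)\lambda^{-k}$.

*Proof.* Let $\ell=\operatorname{dist}(\xi,\{0,\pm\pi\lambda/4\})$ and $d=\nu Y^2/4$, so that $\ell\ge d$ on the ray. Inspection near $\sigma=0,\pm1,\infty$ gives

$$|\partial_\xi^jQ|\le C_j\ell^{-2-j},\qquad \big|\sigma\lambda^{-1}(1-\sigma^2)^{-3/2}\big|\le C/\ell,$$

with constants independent of $\lambda$. On the ray, $|e^{\pm i\xi}|$ is constant and $\int\ell^{-2}|d\xi|\le C/d$. So $Q$ is integrable. The Volterra equation with kernel $\sin(\xi'-\xi)$ then gives solutions $W$ with $(W,W_\xi)=e^{\pm i\xi}\big((1,\pm i)+o(1)\big)$.

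Put $b_k=\lambda^{-k}e_k^\pm$. Induction on $k$ gives, for all $d>0$,

$$|b_k|\le C_kd^{-k},\qquad|\partial_\xi^jb_k|\le C_{jk}\,\ell^{-2}d^{2-k-j}\quad(j\ge1).$$

The sum $e^{\pm i\xi}\sum_{k<K}b_k$ solves the equation for $W$ up to the residual $\mp2ie^{\pm i\xi}\partial_\xi b_K$. This residual has $L^1$ norm $O(d^{-K}|e^{\pm i\xi}|)$. If $d\ge1$, then $\int|Q|\le C$, and Gronwall's inequality bounds the errors in $W$ and $W_\xi$ by $O(d^{-K}|e^{\pm i\xi}|)$.

If $d<1$, consider $\mathcal H=|W|^2+\min(1,\ell)^2|W_\xi|^2$. Almost everywhere on the ray,

$$|\mathcal H'|\le C\ell^{-2}\mathcal H\ \text{ where }\ell\ge1,\qquad|\mathcal H'|\le C\ell^{-1}\mathcal H\ \text{ where }\ell<1.$$

The total integral of these coefficients is $O(1+\log(1/d))$. So $W$ and $W_\xi$ are $O(d^{-M}|e^{\pm i\xi}|)$ at the initial point.

We have verified (5). Since $\sigma$ and $\lambda/\nu$ depend only on $(z,c)$, and continuously on $c$, the expansions are tame. For the derivative, use

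$$w'=\lambda(1-\sigma^2)^{1/4}\Big(W_\xi+\frac{\sigma W}{2\lambda(1-\sigma^2)^{3/2}}\Big).\qquad∎$$

In $\mathbb C_-$ we have $T=\frac i2\big(\sigma^2-\frac12-\log(2i\sigma)\big)+O(\sigma^{-2})$. Hence, along the path,

$$w_\pm\sim(i\sigma)^{-1/2}\Big[(2i\sigma)^{\lambda/2}e^{\lambda/4-\lambda\sigma^2/2}\Big]^{\pm1},\qquad w_-w_+'-w_+w_-'=2i\lambda.\tag{9}$$

The factors $e^{\pm i\xi}$ oscillate with constant modulus on the path. So the behaviour of a solution at infinity determines both of its coefficients in the basis $w_\pm$.

## 6. Local models

A **model** for the weight $\rho h$ on an open set is a $2\times2$ matrix function $P$ with $P(\bar z)=\overline{P(z)}$ and $\det P=-2$. Its first column $P^{(1)}$ must be holomorphic. Its second column $P^{(2)}$ must be holomorphic except for at most simple poles at the nodes $x=j$, with

$$\operatorname*{Res}_{x=j}P^{(2)}=-\frac{\rho h}{2\pi}P^{(1)}\Big|_{x=j}.\tag{10}$$

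Near a node, a row or matrix satisfying (10) is a holomorphic one multiplied on the right by a fixed unipotent triangular matrix with a simple pole. Consequently, if $\widetilde P$ satisfies (10) and $P$ is a model, then $\widetilde PP^{-1}$ is holomorphic.

Until §6.4 we take $h=1$. Write $\langle k\rangle=\operatorname{diag}(k,k^{-1})$ and

$$Z=\begin{pmatrix}1&1\\R&-R\end{pmatrix},\qquad\Delta=\operatorname{diag}\Big(\Pi,\frac1{R\Pi}\Big).$$

Then $Z\Delta$ is a model on $\mathbb C\setminus[0,1]$. We say that a model **matches** if $P=Z\mathcal E\Delta$ with $\mathcal E\simeq I$. Since $\det\mathcal E=1$, this also gives $\mathcal E^{-1}\simeq I$. By conjugation, it suffices to check matching in $\mathbb C_+$.

For the Kummer and Weber data we take

$$P=\begin{pmatrix}J^{1/2}f&J^{1/2}g\\J^{-1/2}\mathcal Df&J^{-1/2}\mathcal Dg\end{pmatrix},\tag{11}$$

with $g$ specified below. Normalize the solutions of Lemma 6 by

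$$\hat w_\pm=(-4u)^{-1/4}\eta^{-1/4}w_\pm\quad\text{(Kummer)},\qquad \hat w_\pm=(2\lambda)^{-1/4}e^{i\pi/4}e^{\mp i\pi(\lambda/4-u)}w_\pm\quad\text{(Weber)}.$$

Here $\log\eta=\log(4u)+2\log\sigma$. In both cases Lemma 6 gives

$$(JR)^{1/2}e^{\mp iL\Theta}\hat w_\pm\simeq1,\qquad (JR)^{-1/2}e^{\mp iL\Theta}\mathcal D\hat w_\pm\simeq\mp1.\tag{12}$$

The branches can be checked on the upper side of $(a,b)$, where $\arg(JR)^{1/2}=-\pi/4$. By (9),

$$\hat w_-\mathcal D\hat w_+-\hat w_+\mathcal D\hat w_-=-2.\tag{13}$$

### 6.1 The Kummer model, on $X<b-\delta$

Let $\Psi$ be Tricomi's function, denoted $U$ in [3], and put

$$g=\Big(\frac{\rho_1}{2\pi}\Big)^{1/2}\eta^{\alpha/2}e^{-\eta/2}\,\Gamma(-x)\,\Psi(-x,\alpha+1,\eta).$$

Condition (10) follows from the residues of $\Gamma(-x)$ and the identity

$$\Psi(-j,\alpha+1,\eta)=(-1)^j(\alpha+1)_j\,{}_1F_1(-j;\alpha+1;\eta).$$

At fixed $x$, both $\eta^{1/4}f$ and $\eta^{1/4}g$ solve (8). Far along the path, $\arg\eta\in(-2\pi,\pi)$ and $\eta\sim-2i\xi$, so $\arg\eta\to-\pi/2$. In that direction [3, §13.7],

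$$\Psi\sim\eta^x,\qquad \frac{{}_1F_1}{\Gamma(\alpha+1)}=\frac{e^\eta\eta^{-x-\alpha-1}}{\Gamma(-x)}(1+o(1))+\frac{e^{i\pi x}\eta^x}{\Gamma(x+\alpha+1)}(1+o(1)).$$

Comparison with (9) gives the exact identities

$$f=\rho_1^{-1/2}(-u)^{-\alpha/2}\Big[\frac{\hat w_-}{\gamma_\alpha(-u)}-ie^{-i\pi\alpha}\frac{\hat w_+}{\gamma_\alpha(u)}\Big],\qquad g=\rho_1^{1/2}(-u)^{\alpha/2}\gamma_\alpha(-u)\,\hat w_+.\tag{14}$$

By (13), $\det P=-2$. Relative to the first term of $f$, the second carries the negligible factor $e^{2iL\Theta}$. So (12) and Section 3 give

$$P=Z\mathcal E\langle e^{-\varepsilon}\rangle\Delta,\qquad\mathcal E\simeq I\qquad(0<c<1).\tag{15}$$

In particular, this model matches when $c\le1-\delta$.

### 6.2 The Weber model, on $\delta<X<1-\delta$

Put

$$g=-\Big(\frac{\sqrt{2\pi}\,\rho}{m!}\Big)^{1/2}\frac{D_m(\zeta)}{2\sin\pi x}.$$

For large $n$, every integer $x$ in the strip is a node. Condition (10) follows from $C_++C_-=D_m$.

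The functions $D_m$ and $C_\pm$ solve (8). We have $D_k(s)\sim s^ke^{-s^2/4}$ for $|\arg s|\le\pi/2$, and in all directions when $k=m$ [3, §§12.7, 12.9]. Comparison with (9) gives

$$D_m=\Big(\frac{m!}{\sqrt{2\pi}}\Big)^{1/2}e^{-\varepsilon-i\pi u}\hat w_+,\qquad C_+=-i\Big(\frac{m!}{\sqrt{2\pi}}\Big)^{1/2}e^{\varepsilon+i\pi u}\hat w_-.$$

Therefore

$$f=\rho^{-1/2}e^{i\pi\alpha/2}\big[(1-e^{2\pi ix})e^{\varepsilon}\hat w_--ie^{-i\pi\alpha-\varepsilon}\hat w_+\big],\qquad g=\frac{\rho^{1/2}e^{-i\pi\alpha/2-\varepsilon}}{1-e^{2\pi ix}}\,\hat w_+.\tag{16}$$

In $\mathbb C_+$ we have $u^{-\alpha/2}e^{i\pi\alpha/2}=(-u)^{-\alpha/2}$. The number $\varepsilon$ is bounded, and $\Pi$ contains the factor $e^\varepsilon$. So (12) and (13) show that $P$ is a model, and that it matches for $0<c<1$.

### 6.3 The gamma model, for $c\ge\frac12$

Here $a>1/16$. On $[1/30,1/20]$, the function $\operatorname{Im}\Xi'=2\operatorname{artanh}(R/c)$ is bounded below by an absolute positive constant. Also $\operatorname{Im}\Xi'>0$ on $(-\infty,a)$, and $\partial_y\operatorname{Im}\Xi<\pi$. So there is an absolute $\delta_0\in(0,1/60)$ such that $\operatorname{Im}\Xi\le-\delta_0$ on $\{|z|<2\delta_0\}\cap\mathbb C_+$.

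On the disc $|z|<2\delta_0$ put

$$f_1=\Big(\frac{2\pi}{\rho_1}\Big)^{1/2}\frac E{\Gamma(-x)},\qquad f_2=\Big(\frac{2\pi}{\rho_1}\Big)^{1/2}\frac{\cos\pi x}{E\,\Gamma(x+\alpha+1)},\qquad P=R^{-1/2}Z\begin{pmatrix}f_1&0\\f_2&1/f_1\end{pmatrix}.$$

Then $\det P=-2$, and the residues of $\Gamma(-x)$ give (10). In $\mathbb C_+$,

$$\frac{R^{-1/2}f_1}{\Pi}=\frac{(v^\beta/\rho_1)^{1/2}}{\gamma_\alpha(-u)},\qquad \frac{f_2}{f_1}=e^{-2\varepsilon-i\pi\alpha/2}\,e^{i\pi u}\cos(\pi x)\,\frac{\gamma_\alpha(-u)}{\gamma_\alpha(u)}\,e^{-2iL\Xi}.$$

The first expression and its reciprocal are $\simeq1$. The second is negligible, because $e^{i\pi u}\cos\pi x$ is bounded and $|e^{-2iL\Xi}|\le e^{-2\delta_0L}$. So $P$ matches.

### 6.4 Mirror images and the factor $h$

Let $P^*$ be a matching model with $\alpha$ and $\beta$ exchanged, and let $S=\operatorname{diag}(1,-1)$. Then $(-1)^nSP^*(1-z)S$ is a model on the mirror region. By (7) and $R(1-z)=-R(z)$, it equals $Z\mathcal E^*(1-z)\Delta$. So it matches.

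For general $h$, put $\Delta_h=\Delta\langle\Lambda\rangle$. On a slightly smaller rectangle inside $\mathcal Q$, replace each local model $P$ by

$$P_h=\begin{pmatrix}\cosh R\omega&R^{-1}\sinh R\omega\\R\sinh R\omega&\cosh R\omega\end{pmatrix}P\,\langle h^{-1/2}\rangle.$$

The left factor is even in $R$, hence holomorphic, and it equals $Z\langle e^{R\omega}\rangle Z^{-1}$. So $P_h$ is a model for $\rho h$. If $P=Z\mathcal E\Delta$ matches, then

$$P_h=Z\,\langle e^{R\omega}\rangle\mathcal E\langle e^{-R\omega}\rangle\,\Delta_h,$$

so $P_h$ matches with respect to $\Delta_h$.

## 7. Gluing

Let $p_n$ be orthonormal for $\rho h$. Define

$$q_n(x)=\frac1{2\pi}\sum_{j=0}^{N-1}\frac{(\rho hp_n)|_{x=j}}{j-x},\qquad \mathbf p=\sqrt{\pi L}\,(p_n,q_n),\qquad \Phi=(\Phi_1,\Phi_2)=\mathbf p\,\Delta_h^{-1}.$$

The row $\mathbf p$ satisfies (10). Orthonormality gives $p_nq_n\sim-1/(2\pi x)$ at infinity. Thus $\Phi$ is holomorphic on $U_\infty=\widehat{\mathbb C}\setminus[0,1]$, and

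$$\Phi_1(\infty)>0,\qquad\Phi_1(\infty)\Phi_2(\infty)=1.\tag{17}$$

**Proposition 7.** For $0<c<1$, we have $\Phi\simeq(1,1)$ on $\mathbb C\setminus\mathbb R$.

*Proof.* By uniqueness of coefficients, it suffices to treat $c\le\frac34$ and $c\ge\frac12$ separately.

- For $c\le\frac34$ we have $b>\frac45$. Use the Kummer model on $X<\frac34$ and its mirror.
- For $c\ge\frac12$, use the gamma model, its mirror, and the Weber model on $\delta_0<X<1-\delta_0$.

Restrict these models to the smaller rectangle, modify them as in §6.4, and add $P_\infty=Z\Delta_h$ on $U_\infty$. In each case we obtain a fixed finite open cover $\{U_j\}$ of the sphere, with matching models $P_j=Z\mathcal E_j\Delta_h$.

The rows $F_j=\mathbf pP_j^{-1}$ are holomorphic on $U_j$. This includes the point at infinity, since

$$F_\infty=\Big(\frac{\Phi_1+\Phi_2}2,\ \frac{\Phi_1-\Phi_2}{2R}\Big).$$

By (17), $F_\infty(\infty)=(s_0,0)$ with $s_0>0$.

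For $j\ne k$, the matrix $P_jP_k^{-1}=Z\mathcal E_j\mathcal E_k^{-1}Z^{-1}$ is holomorphic on the bounded set $U_j\cap U_k$. It is $\simeq I$ there, because $|R|\ge2|y|$. By Lemma 3 its expansion is uniform on compact subsets.

Fix a smooth partition of unity $\{\chi_j\}$ and open sets $V_j$ with $\operatorname{supp}\chi_j\subset V_j\Subset U_j$. Put

$$F=\sum_k\chi_kF_k,\qquad \mathcal K_j=\sum_k\chi_kP_jP_k^{-1}\ \text{ on }V_j.$$

Then $F=F_j\mathcal K_j$ on $V_j$. The matrices $\mathcal K_j$ and $\bar\partial\mathcal K_j$ have uniform expansions, with leading terms $I$ and $0$. So $\mathcal K_j$ is invertible for large $n$, and

$$\bar\partial F=F\,\mathcal W,\qquad\mathcal W=\mathcal K_j^{-1}\bar\partial\mathcal K_j.$$

The $\mathcal K_j$ differ by holomorphic left factors, so $\mathcal W$ does not depend on $j$. It is supported in a fixed bounded set and has a uniform expansion with leading term $0$. By the Cauchy–Pompeiu formula,

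$$F(z)=(s_0,0)+\frac1\pi\iint\frac{F(s)\mathcal W(s)}{z-s}\,d^2s .$$

The integral operator has norm $O(1/\nu)$ on bounded functions. Its Neumann series gives a uniform expansion of $F/s_0$, with leading term $(1,0)$. The coefficients are continuous in $c$ by dominated convergence.

On $V_j$ we have $\Phi=F\mathcal K_j^{-1}Z\mathcal E_j$. Hence $\Phi/s_0\simeq(1,1)$ on bounded sets. By Lemma 3 this expansion is uniform on $|z|=2$. Cauchy's formula extends it uniformly to $3\le|z|\le\infty$.

Finally, (17) shows that $s_0^{-2}$ has an expansion with leading term $1$. Since $s_0>0$, so does $s_0$. ∎

## 8. Proofs of Theorems 1 and 2

### 8.1 The expansions

Part (d) of both theorems follows from Proposition 7 and Lemma 3, applied to $\Phi_1$ on $\mathbb C\setminus[0,1]$.

Let $P$ be one of the models of §§6.1–6.3, with $\delta/2$ in place of $\delta$. Define the holomorphic row

$$(A,B)=\mathbf p\,\langle h^{1/2}\rangle P^{-1}.$$

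For Theorem 1, $h=1$ and $\omega=0$, and we work on the whole region of the model. For Theorem 2 we work on its intersection with a smaller rectangle inside $\mathcal Q$ that contains the given compact set in its interior.

The first entry of the identity $\mathbf p\langle h^{1/2}\rangle=(A,B)P$ is (3). For the gamma model it is the formula in (e), with $A_\pm=A\pm RB$.

In cases (a), (b) and (e) the model matches, so

$$(A+RB,\ A-RB)=\Phi\,\langle e^{R\omega}\rangle\,\mathcal E^{-1}\simeq(e^{R\omega},e^{-R\omega}).$$

Since $|z-2|/|R|\le1/Y$, the holomorphic functions $A$ and $(z-2)B$ have tame expansions. Lemma 3 makes them uniform on the stated regions. This proves (a), (b) and (e), apart from (4).

In case (c), equation (15) gives instead

$$A\pm RB=e^{\pm(R\omega+\varepsilon)}+O(\nu^{-1}Y^{-M}).$$

We have $\operatorname{Re}(R/t)\ge0$, so $|R/t-1|\le|R^2/t^2-1|=(1-c^2)/|t|^2$. Also $\varepsilon(1-c)=O(1/L)$. Hence $\varepsilon R/t=\varepsilon+O(1/L)$ on $X<\frac12-\frac\delta2$.

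Put $\widetilde\omega=\omega+\varepsilon/t$. The functions

$$A-\cosh R\widetilde\omega,\qquad(z-2)\big(B-R^{-1}\sinh R\widetilde\omega\big)$$

are holomorphic there and are $O(\nu^{-1}Y^{-M})$. Lemma 3(i) proves (c). This completes Theorem 2.

### 8.2 The first correction

Let $h=1$. It remains to identify the coefficients $A_1,B_1$ of $\nu^{-1}$ in (a) and (b). Coefficients are unique, so we may restrict $c$ to a compact subinterval of $(0,1)$. There $e^{\pm\varepsilon}\simeq1$, and we can write

$$\Phi\langle e^\varepsilon\rangle=(1,1)+(\phi_1,\phi_2)\nu^{-1}+\cdots.$$

Integrating $\pm2i\,\partial_Te_1^\pm=q$ gives

$$\frac{e_1^\mp}{\lambda}=\pm\Big(\frac{RH}\nu-\frac{\mu^2-1/3}{2\lambda}\Big).$$

By (6), the second term is cancelled by the factors $\gamma_\alpha(-u)^{\mp1}$ in (14), and by the factors $e^{\pm\varepsilon}$ in (16). So for both models, the first row of $P\Delta^{-1}\langle e^\varepsilon\rangle$ is

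$$(1+RH/\nu,\ 1-RH/\nu)+\cdots.$$

Comparing coefficients in $\mathbf p=(A,B)P$ gives

$$A_1+R(B_1+H)=\phi_1,\qquad A_1-R(B_1+H)=\phi_2.\tag{18}$$

The functions $\phi_1,\phi_2$ do not depend on the model. They are invariant under $z\mapsto1-z$, $\alpha\leftrightarrow\beta$.

First use the Kummer data. Then $\phi_1+\phi_2=2A_1$ is holomorphic for $X<b$, and by symmetry for $X>a$. It is also holomorphic at infinity, where it vanishes by (17). So $\phi_1+\phi_2=0$, and $A_1=0$ for both models.

Now $\phi_1/R=B_1+H$. For the Kummer data, $\sigma^2=\eta/(4u)$ and

$$H=\frac\nu2\Big[\Big(\alpha^2-\frac14\Big)\frac J{4u\eta}+\frac{\sigma^2(6-\sigma^2)}{12Jr^2(1-\sigma^2)}\Big].$$

This is meromorphic for $X<b$, with poles only at $0$ and $a$. Since $J(0)=\eta(0)/c$, its principal part at $0$ is $(3\alpha^2-1)/(24z)$.

Near $a$, put $k=\sqrt{1-\sigma^2}$, so that $|k|\asymp|r|$. Then

$$\frac{L\Xi}\lambda=\frac{k^3}3\Big(1+\frac{3k^2}{10}+O(k^4)\Big),\qquad \sigma(6-\sigma^2)=5\Big(1-\frac{3k^2}{10}+O(k^4)\Big).$$

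Using $dz=r\,dr/(2t)$ in the definition of $\Xi$, we also get

$$\Xi=\frac{r^3}{3ct}\Big(1-\frac{r^2}{5c^2(1-c^2)}+O(r^4)\Big).$$

Therefore, as $z\to a$,

$$H=\frac{5c}{72\,r\,\Xi}+O(1)=\frac{5c^2t}{24r^4}+\frac t{24(1-c^2)r^2}+O(1).$$

So $\phi_1/R-G$ is holomorphic for $X<b$. Both $\phi_1/R$ and $G$ change sign under the mirror symmetry, so their difference is entire. It vanishes at infinity, and hence $\phi_1/R=G$.

By (18), $B_1=G-H$ for both models. Together with the uniform remainder bounds of §8.1, this proves (4) and completes Theorem 1. ∎

## References

1. J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin and P. D. Miller, *Discrete Orthogonal Polynomials: Asymptotics and Applications*, Ann. of Math. Studies 164, Princeton, 2007. The residue formulation there is the discrete analogue of the one in [4].
2. A. Borodin and G. Olshanski, The ASEP and determinantal point processes, *Comm. Math. Phys.* 353 (2017).
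3. *NIST Digital Library of Mathematical Functions*, Chapters 5, 12 and 13.
4. A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, *Comm. Math. Phys.* 147 (1992).
5. A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, *Adv. Math.* 188 (2004).
6. Y. Lin and R. Wong, Global asymptotics of the discrete Chebyshev polynomials, arXiv:1207.2536.
7. Y. Lin and R. Wong, Global asymptotics of the Hahn polynomials, *Anal. Appl.* 11 (2013); arXiv:1210.2359.
8. K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, *Int. Math. Res. Pap.* (2006).
9. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
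10. J. H. Pan and R. Wong, Uniform asymptotic expansions for the discrete Chebyshev polynomials, *Stud. Appl. Math.* 128 (2012), 337–384; arXiv:1110.2839.
11. J. H. Pan and R. Wong, Asymptotics of the discrete Chebyshev polynomials, arXiv:1302.7118.
12. I. I. Sharapudinov, Asymptotic properties of orthogonal Hahn polynomials in a discrete variable, *Mat. Sb.* 180 (1989).
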